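\documentclass[11pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}

\newtheorem{theo}{Theorem}
\newtheorem{Cor}[theo]{Corollary}
\newtheorem{Le}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}

\newcommand\qed{\hfill $\square$}

\begin{document}

\title{A short proof of finite time blow-up for a critical quasilinear Smoluchowski-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the blow-up criterion of Cie\'slak and Lauren\c{c}ot for radially symmetric solutions to a quasilinear Smoluchowski-Poisson system with critical or supercritical diffusion. Their virial functional is the mean of a probability density, and its time derivative is at most the average of one concave function against the same density. A single use of Jensen's inequality then yields blow-up, under a slightly weaker assumption.
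\end{abstract}

\section{Introduction}\label{i}

This note is concerned with radially symmetric solutions to
\begin{eqnarray}
\label{sp1}
\partial_t u &=& {\rm div}\left( a(u)\,\nabla u-u\,\nabla v \right) \;\;\mbox{in}\;\;(0,\infty)\times B,\\
\label{sp2}
0&=&\Delta v + u - M \;\;\mbox{in}\;\;(0,\infty)\times B,\\
\label{sp3}
\partial_\nu u & = & \partial_\nu v = 0\;\;\mbox{on} \;\; (0,\infty)\times \partial B,\\
\label{sp4}
u(0)&=& u_0\ge 0 \;\;\mbox{in} \;\;B,\qquad \int_B v(t,x)\,dx=0\;\;\mbox{for}\;\; t>0.
\end{eqnarray}
Here $B$ is the unit ball of $\RR^n$ with $n\ge 2$, the function $a\in\mathcal{C}^2([0,\infty))$ is positive, and $M:=|B|^{-1}\int_B u_0\,dx>0$. The unknown $u$ is a density of self-gravitating particles \cite{Ch03} or of cells moving by chemotaxis \cite{KS70}.

For constant $a$, finite time blow-up goes back to J\"ager and Luckhaus \cite{JL92} and Nagai \cite{Na95}. When $a(z)$ grows like $z^\alpha$, Cie\'slak and Winkler \cite{CW08} proved that solutions are global if $\alpha>(n-2)/n$ and may blow up if $\alpha<(n-2)/n$. Cie\'slak and Lauren\c{c}ot \cite{CL09} then obtained an explicit criterion, stated in terms of a nonlinear moment of $u_0$, which also covers the critical exponent $\alpha=(n-2)/n$. Criteria of other kinds are known for the critical problem in the whole space: negativity of the free energy \cite{BCL09}, and comparison with a collapsing barrier \cite{BK13}.

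Our aim is to simplify the proof of the criterion in \cite{CL09}. We keep the virial strategy of that paper, which extends the moment method of \cite{Na95}. The functional used below is theirs up to a constant factor. So are the observation that large densities contribute to its derivative with a favourable sign, and the idea of using Jensen's inequality. The cumulated mass and the variable $s=|x|^n$ come from \cite{JL92}.

The simplification is in the estimate of the derivative. In \cite{CL09}, a virial identity leaves a remainder which is bounded by two integrals against different solution-dependent measures. Each of them is then normalized, estimated by Jensen's inequality, integrated by parts, and compared with the functional. We use instead one probability density $\varrho$, whose mean is the functional $y$ itself, and we cut off the density $u$ at a level that does not depend on the solution. Both parts of the diffusion and the drift are then accounted for by one explicit concave function $F$, and the whole estimate reads
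$$
\frac{dy}{dt}\le \int_0^1 F(s)\,\varrho\,ds\le F\left(\int_0^1 s\,\varrho\,ds\right)=F(y)\,.
$$
Nothing is lost in the constants, and the criterion even improves slightly when $\alpha>0$.

\section{Finite time blow-up}\label{ftbu}

We begin with some notation. Suppose that, for some $\alpha\in[0,(n-2)/n]$ and $c_1,c_2>0$,
\begin{equation}\label{growth}
0<a(z)\le c_1\,z^\alpha+c_2\,,\quad z\ge 0\,,
\end{equation}
with the convention $0^0=1$. Given $p>1$, we put $\beta:=2(n-1)/n$, $K:=\beta M/(p-1)$, and
\begin{equation}\label{F}
F(z):=n^2\beta\left(\frac{c_1K^\alpha}{(1+\alpha)^2}\,z^{\beta-1-\alpha}+c_2\,z^{\beta-1}\right)+M\left(z-\frac{1}{p+1}\right),\quad z\ge 0\,.
\end{equation}
The exponents $\beta-1-\alpha$ and $\beta-1$ lie in $[0,1)$, so that $F$ is continuous, increasing, and concave. The concentration of $u_0$ is measured by
$$
y_0:=\int_0^1\left(\frac{1}{M|B|}\int_{\{s<|x|^n<1\}}u_0(x)\,dx\right)^p ds\,.
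$$

\begin{theo}\label{main}
Assume \eqref{growth}, and let $u_0\in L^\infty(B)$ be non-negative and radially symmetric with mean value $M>0$. If $F(y_0)<0$ for some $p>1$, then \eqref{sp1}-\eqref{sp4} has a unique maximal classical solution $(u,v)$, its existence time satisfies $T_{max}\le y_0/|F(y_0)|$, and $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$.
\end{theo}

This contains \cite[Theorem~1]{CL09}, which is the following statement. (The normalization written $\|u_0\|_1=M$ in the preprint version of \cite{CL09} means that $M$ is the mean value of $u_0$, as \eqref{sp2}-\eqref{sp3} require.)

\begin{Cor}\label{CL}
The conclusion of Theorem~\ref{main} holds if the condition $F(y_0)<0$ is replaced by $E_{M,p}(\bar m_p(u_0))<0$, where
\begin{align*}
\bar m_p(u_0)&:=\frac1p\int_0^1\left(\int_r^1u_0(\xi)\,\xi^{n-1}\,d\xi\right)^p r^{n-1}\,dr\,,\\
E_{M,p}(z)&:=c_1\,\kappa_p(\alpha)\left(\frac Mn\right)^{(2p+n\alpha(p+1))/n}z^{(n-2-\alpha n)/n}+c_2\,\kappa_p(0)\left(\frac Mn\right)^{2p/n}z^{(n-2)/n}\\
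&\qquad+Mz-\frac{1}{p(p+1)}\left(\frac Mn\right)^{p+1},\\
\kappa_p(\gamma)&:=\frac{p-1}{(1+\gamma)(p+\gamma)}\left(\frac{2(n-1)}{p-1}\right)^{1+\gamma}(np)^{(n-2-\gamma n)/n}\,.
\end{align*}
\end{Cor}

\begin{Rem}\label{data}
The choice $u_0=M\delta^{-n}\mathbf{1}_{B(0,\delta)}$ with $\delta\in(0,1)$ gives $y_0=\delta^n/(p+1)$, so blow-up occurs for small $\delta$ whenever $F(0)<0$. If $\alpha<(n-2)/n$, this is true for every $M>0$. If $\alpha=(n-2)/n$ and $n\ge 3$, it is true with $p=n-1$ as soon as
$$
M>\frac{n}{2(n-1)}\ \frac{(n^3c_1)^{n/2}}{(n-2)^{(n-2)/2}}\,.
$$
If $n=2$, it is true for $p$ close to $1$ as soon as $M>8(c_1+c_2)$. For $a\equiv1$ this is the classical condition $\int_B u_0\,dx>8\pi$.
\end{Rem}

\noindent\textbf{Proof of Theorem~\ref{main}.}\\
We use the local theory of \cite[Theorem~1.3]{CW08}. For non-negative radially symmetric $u_0\in L^\infty(B)$, it provides a unique maximal classical solution $(u,v)$, defined up to a time $T_{max}\in(0,\infty]$. This solution is radially symmetric, the function $u\in\mathcal{C}([0,T_{max});L^2(B))\cap\mathcal{C}^{1,2}((0,T_{max})\times\overline{B})$ is non-negative with mean value $M$ at all times, and $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$ if $T_{max}<\infty$. By the strong maximum principle, $u>0$ in $(0,T_{max})\times B$. Only the bound on $T_{max}$ has to be proved.

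We view $u$ and $v$ as functions of $t$ and $s=|x|^n\in[0,1]$, and set
$$
w(t,s):=\frac1M\int_s^1u(t,\sigma)\,d\sigma\,,\qquad \varrho:=-\partial_s(w^p)=\frac pM\,w^{p-1}u\,,\qquad y(t):=\int_0^1w(t,s)^p\,ds\,.
$$
Then $y$ is continuous on $[0,T_{max})$, of class $\mathcal{C}^1$ on $(0,T_{max})$, and $y(0)=y_0$. Since $w(t,\cdot)$ decreases from $1$ to $0$, the function $\varrho(t,\cdot)$ is a probability density on $(0,1)$, and
\begin{equation}\label{mom}
\int_0^1s\,\varrho\,ds=y\,,\qquad\int_0^1(1-w)\,\varrho\,ds=\frac1{p+1}\,.
\end{equation}

\begin{Le}\label{key}
For $t\in(0,T_{max})$, we have $\displaystyle \frac{dy}{dt}\le\int_0^1F(s)\,\varrho\,ds$.
\end{Le}

\noindent\textbf{Proof.} Let $A(z):=\int_0^za(\xi)\,d\xi$. For radial functions, ${\rm div}(g\nabla f)=n^2\partial_s(s^\beta g\,\partial_sf)$. Integrating \eqref{sp2} and then \eqref{sp1} over $(s,1)$, with the help of \eqref{sp3}, we find $n^2s^\beta\partial_sv=M(s+w-1)$ and
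$$
\partial_tw=-\frac{n^2}{M}\,s^\beta\,\partial_sA(u)+(s+w-1)\,u\,.
$$
We multiply by $p\,w^{p-1}$ and integrate the first term by parts. This is allowed for every $p>1$: the function $w^{p-1}$ is monotone, continuous on $[0,1]$, and $\mathcal{C}^1$ on $[0,1)$, so $s^\beta w^{p-1}$ is absolutely continuous, and it vanishes at both endpoints. With \eqref{mom}, we get
\begin{equation}\label{der}
\frac{dy}{dt}=\frac{n^2p}{M}\int_0^1A(u)\,\partial_s\big(s^\beta w^{p-1}\big)\,ds+M\int_0^1\left(s-\frac1{p+1}\right)\varrho\,ds\,.
\end{equation}
As $0<w\le1$ for $s\in(0,1)$,
\begin{equation}\label{weight}
\partial_s\big(s^\beta w^{p-1}\big)=\beta s^{\beta-1}w^{p-1}\left(1-\frac{su}{Kw}\right)\le\beta s^{\beta-1}w^{p-1}\left(1-\frac{su}{K}\right).
\end{equation}
Next, for all $z\ge0$ and $k>0$,
\begin{equation}\label{rect}
\left(1-\frac zk\right)A(z)\le z\left(\frac{c_1k^\alpha}{(1+\alpha)^2}+c_2\right).
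\end{equation}
Indeed, this is clear if $z\ge k$. If $z<k$, then \eqref{growth} gives $A(z)\le z\,b(z)$ with the positive non-decreasing function $b(z):=c_1z^\alpha/(1+\alpha)+c_2$, and \eqref{rect} follows from $(k-z)\,b(z)\le\int_0^kb(\xi)\,d\xi$. By \eqref{weight} and \eqref{rect} with $z=u$ and $k=K/s$,
$$
\frac{n^2p}{M}\,A(u)\,\partial_s\big(s^\beta w^{p-1}\big)\le n^2\beta\,s^{\beta-1}\left(\frac{c_1(K/s)^\alpha}{(1+\alpha)^2}+c_2\right)\varrho\,.
$$
In view of \eqref{F} and \eqref{der}, this proves the lemma. \qed

\medskip

Since $F$ is concave, Lemma~\ref{key}, Jensen's inequality, and \eqref{mom} give $dy/dt\le F(y)$. As long as $F(y)<0$, the function $y$ decreases, and thus $F(y)\le F(y_0)<0$. By continuity this persists on all of $[0,T_{max})$. Therefore $0\le y(t)\le y_0+tF(y_0)$ for $t<T_{max}$, and $T_{max}\le y_0/|F(y_0)|$. \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{CL}.}\\
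This is a change of scale. With $\lambda:=(M/n)^p/(np)$, the substitution $s=r^n$ shows that $\bar m_p(u_0)=\lambda y_0$. For $\gamma\in\{0,\alpha\}$, the coefficient of $z^{\beta-1-\gamma}$ in the corresponding term of $E_{M,p}(\lambda z)/\lambda$ is $c_2$ or $c_1$, respectively, times
$$
\kappa_p(\gamma)\left(\frac Mn\right)^{(2p+n\gamma(p+1))/n}\lambda^{-\gamma-2/n}=\frac{n^2\beta K^\gamma}{1+\gamma}\ \frac{p}{p+\gamma}\ \ge\ \frac{n^2\beta K^\gamma}{(1+\gamma)^2}\,.
$$
The last two terms of $E_{M,p}(\lambda z)/\lambda$ add up to $Mz-M/(p+1)$. Hence $\lambda F(y_0)\le E_{M,p}(\bar m_p(u_0))<0$, and Theorem~\ref{main} applies. \qed

\begin{Rem}\label{why}
The role of the critical exponent can be read off from \eqref{weight}. Only densities below $K/s$ can increase $y$ through diffusion, so the diffusion coefficient counts at most as a multiple of $s^{-\alpha}$. It is weighted by $s^{(n-2)/n}$, and the product is bounded near $s=0$ exactly when $\alpha\le(n-2)/n$.
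\end{Rem}

\begin{thebibliography}{20}

\bibitem{BK13}
J.~Bedrossian and I.C.~Kim, \textit{Global existence and finite time blow-up for critical Patlak-Keller-Segel models with inhomogeneous diffusion}, SIAM J. Math. Anal. \textbf{45} (2013), 934--964.

\bibitem{BCL09}
A.~Blanchet, J.A.~Carrillo, and Ph.~Lauren\c{c}ot, \textit{Critical mass for a Patlak-Keller-Segel model with degenerate diffusion in higher dimensions}, Calc. Var. Partial Differential Equations \textbf{35} (2009), 133--168.

\bibitem{Ch03}
P.-H.~Chavanis, \textit{Generalized thermodynamics and Fokker-Planck equations. Applications to stellar dynamics and two-dimensional turbulence}, Phys. Rev. E \textbf{68} (2003), 036108.

\bibitem{CL09}
T.~Cie\'slak and Ph.~Lauren\c{c}ot, \textit{Finite time blow-up for radially symmetric solutions to a critical quasilinear Smoluchowski-Poisson system}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 237--242; arXiv:0810.3367.

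\bibitem{CW08}
T.~Cie\'slak and M.~Winkler, \textit{Finite-time blow-up in a quasilinear system of chemotaxis}, Nonlinearity \textbf{21} (2008), 1057--1076.

\bibitem{JL92}
W.~J\"ager and S.~Luckhaus, \textit{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{KS70}
E.F.~Keller and L.A.~Segel, \textit{Initiation of slime mold aggregation viewed as an instability}, J. Theor. Biol. \textbf{26} (1970), 399--415.

\bibitem{Na95}
T.~Nagai, \textit{Blow-up of radially symmetric solutions to a chemotaxis system}, Adv. Math. Sci. Appl. \textbf{5} (1995), 581--601.

\end{thebibliography}
\end{document}
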